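\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\Q}{\mathcal Q}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bb}{\mathbf b}
\newcommand{\bi}{\mathbf i}
\newcommand{\bI}{\mathbf I}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\bF}{\mathbf F}
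\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bR}{\mathbf R}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\bpsi}{\boldsymbol\psi}
\newcommand{\bzeta}{\boldsymbol\zeta}
\newcommand{\ov}{\overline{\mathbf v}}
\newcommand{\oy}{\overline{\mathbf y}}
\newcommand{\wconv}{\rightharpoonup}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Incompressible elasticity with nonhomogeneous data]{Linearization of incompressible elasticity\\ with nonhomogeneous Dirichlet data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74B20, 74G65}
\keywords{Linear elasticity, finite elasticity, incompressibility, Gamma-convergence, prescribed Jacobian, cavitation}

\begin{document}

\begin{abstract}
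We study the small-displacement limit of incompressible finite elasticity on Lipschitz domains, with nonzero Dirichlet data for which no volume-preserving extension is given. If part of the boundary is free, or if the data enclose exactly the volume of the body, the $\Gamma$-limit is linear elasticity and almost minimizers converge strongly. Our conditions on the data are necessary for this to hold for every energy density. If the whole boundary is clamped, the expected statement is false in general, even for smooth divergence-free data. The second-order volume mismatch then contributes an additional energy, which we identify under a mild continuity assumption.
\end{abstract}

\maketitle

\section{Introduction}

Rubber parts are commonly bonded to rigid supports and are loaded by moving these supports. Rubber hardly changes its volume, so a small motion can produce a large hydrostatic tension when the material is well confined. Gent and Lindley \cite{GL} observed that cavities then open inside the body. It is therefore not obvious that small boundary displacements of an incompressible solid are described by linear elasticity.

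To formulate the question, let $\om\subset\R^n$ be the reference configuration. Let $\W(x,\bF)$ be a frame indifferent energy density that vanishes on rotations and equals $+\infty$ if $\det\bF\neq1$. The basic example is the Neo-Hookean solid, with $n=3$ and $\W=a\,(|\bF|^2-3)$ for $\det\bF=1$. Write deformations as $\by(x)=x+h\bv(x)$, where $h>0$ is small. Given a load $\LL$ and a displacement $\ov$ on $\Gamma\subset\partial\om$, consider
\begin{equation}\label{nl}
\inf\Big\{\frac1{h^2}\int_\om\W(x,\bI+h\nabla\bv)\,dx-\LL(\bv):\ \bv=\ov\text{ on }\Gamma\Big\}.
\end{equation}
If $\Q$ is the quadratic part of $\W$ at the identity, the formal limit as $h\to0$ is
\begin{equation}\label{lin}
\min\Big\{\int_\om\Q(x,\nabla\bv)\,dx-\LL(\bv):\ \dv\bv=0,\ \ \bv=\ov\text{ on }\Gamma\Big\}.
\end{equation}

For compressible materials the corresponding limit was justified by Dal Maso, Negri and Percivale \cite{DNP}, and under subquadratic coercivity by Agostiniani, Dal Maso and DeSimone \cite{ADD}. Both papers allow any Lipschitz datum. In the incompressible case, Mainini and Percivale \cite[Theorem 2.1]{MP} proved convergence of \eqref{nl} to \eqref{lin}, with weak convergence of almost minimizers, for $\ov=0$. They assume that $\om\subset\R^3$ is simply connected with connected $C^3$ boundary and that $\Gamma$ has a $C^3$ edge. They point out that their proof does not cover $\ov\ne0$, and their Corollary 2.2 treats a modified functional with zero boundary values instead. Traction problems are considered in \cite{MP2}.

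Independently, Jesenko and Schmidt \cite[Theorem 2.1]{JS} obtained a result on Lipschitz domains, which also covers multiwell energies. In the present scaling it requires quadratic coercivity, and $\R^n\setminus\Gamma$ must have the cone property. Nonzero data are allowed if they are traces of fields $\ov_h$ that converge in $W^{1,\infty}$ and already satisfy $\det(\bI+h\nabla\ov_h)=1$ throughout $\om$. Thus the existence of incompressible deformations with the given boundary values is part of their hypotheses.

\smallskip

We treat \eqref{nl} without such a hypothesis, on Lipschitz domains in any dimension and under the weak coercivity of \cite{MP}. For a fixed Lipschitz datum the results are as follows.

If $\Gamma\neq\partial\om$, then \eqref{nl} converges to \eqref{lin} for \emph{every} $\ov$, and almost minimizers converge strongly. The same is true for $\Gamma=\partial\om$ if the data enclose exactly the volume $|\om|$. This is Theorem \ref{main1}. It also allows data that depend on $h$, and Proposition \ref{sharp} shows that its class of data cannot be enlarged.

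If $\Gamma=\partial\om$, problem \eqref{lin} only requires $\int_\om\dv\ov\,dx=0$. The data then enclose the volume $|\om|+mh^2+O(h^3)$, where
\begin{equation}\label{m}
m:=\frac12\int_\om\big((\dv\ov)^2-\Tr((\nabla\ov)^2)\big)\,dx .
\end{equation}
When $m\neq0$, we show that there is \emph{no} density for which \eqref{nl} converges to \eqref{lin}. Nevertheless, under a continuity condition satisfied by the usual rubber models, almost minimizers converge to the solution of \eqref{lin} whenever the infima stay bounded. For such a material, if it is homogeneous and $\partial\om$ is connected, the $\Gamma$-limit is
\[
\int_\om\Q(\nabla\bv)\,dx-\LL(\bv)+\kappa_\pm|m|,\qquad \pm m>0 .
\]
The constants $\kappa_\pm\in(0,+\infty]$ depend only on the material, and $\kappa_+$ has the meaning of a critical pressure for cavitation. This is Theorem \ref{main2}. For the Neo-Hookean solid both constants are finite, and the results extend to all data $\ov\in H^1$ (Corollary \ref{neo}).

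\smallskip

The main tool is Theorem \ref{ext}. It states that a Lipschitz map with small strain and the right total volume can be replaced by an exactly volume-preserving map with the same trace, with bounds in $L^2$ and in $L^\infty$. One cannot simply correct the Jacobian of the given map, since bounded densities close to $1$ need not be Jacobians of bi-Lipschitz maps \cite{BK,McM}. We first mollify the map at the scale of the distance to the boundary. We then apply Moser's flow method \cite{Mo,DM} with a Bogovski\u\i-type solution of the divergence equation, whose gradient is controlled pointwise by a maximal function. A related planar result is due to Prasolov \cite{P}. He constructs area-preserving bi-Lipschitz extensions from the boundary of a square, without smallness assumptions, by using a Jacobian that is constant on Whitney-type tiles. The use of flows of solenoidal fields in recovery sequences is taken from \cite{MP,JS}, and the compactness argument follows \cite{DNP,ADD}.

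\subsection*{Plan of the paper}
Section \ref{s2} contains the assumptions and the statements. The extension theorem is proved in Section \ref{s3}. It is used in Section \ref{s4} to approximate solenoidal fields with prescribed boundary values. The main results are proved in Section \ref{s5}.

\section{Main results}\label{s2}

\subsection*{Assumptions on the reference configuration}
Throughout, $n\ge2$, the set $\om\subset\R^n$ is a bounded connected Lipschitz domain, and $\Gamma\subset\partial\om$ is closed with $\mathcal H^{n-1}(\Gamma)>0$. Equalities on $\Gamma$ refer to traces and hold $\mathcal H^{n-1}$-a.e. We assume that
\begin{equation}\label{D}
\text{the Lipschitz elements of }H^1_\Gamma:=\{\bv\in H^1(\om,\R^n):\bv=0\text{ on }\Gamma\}\text{ are dense in }H^1_\Gamma .
\end{equation}
This holds if $\mathcal H^{n-1}(\Gamma\cap B(x,r))\ge cr^{n-1}$ for all $x\in\Gamma$ and $r\le1$, see \cite{BMMM}. In particular it holds for $\Gamma=\partial\om$, and for sets that agree up to a null set with a piece of $\partial\om$ with Lipschitz edge.

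\subsection*{Some notation}
We write $\bi$ for the identity map, $\|\cdot\|_q$ for the $L^q$ norm, and $c,C$ for positive constants that may change from line to line. Matrices carry the Euclidean norm, and
\[
d(\bF):=\dist(\bF,SO(n)),\qquad \bB^D:=\sym\bB-\tfrac1n(\Tr\bB)\,\bI .
\]
The \emph{strain} and the \emph{volume mismatch} of $\by\in W^{1,\infty}(\om,\R^n)$ are
\[
s(\by):=\|d(\nabla\by)\|_\infty,\qquad \delta(\by):=\int_\om(\det\nabla\by-1)\,dx .
\]
The determinant is a null Lagrangian, so $\delta(\by)$ depends only on the trace of $\by$. For $\bB$ in a bounded set we have
\begin{equation}\label{detexp}
|\det(\bI+\bB)-1-\Tr\bB|\le C|\bB|^2 .
\end{equation}

\subsection*{Assumptions on the elastic energy density}
Let $\W:\om\times\R^{n\times n}\to[0,+\infty]$ be Lebesgue$\,\otimes\,$Borel measurable, with $\W(x,\bF)=+\infty$ if $\det\bF\ne1$. Let $\Q(x,\cdot)$ be a quadratic form with bounded measurable coefficients such that $\Q(x,\bB)=\Q(x,\bB^D)$. We assume that there are $p\in(1,2]$, $r_0\in(0,1)$ and a nondecreasing $\omega:[0,r_0]\to[0,\infty)$ with $\omega(0^+)=0$ such that, for a.e. $x$,
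\begin{align}
&\W(x,\bR\bF)=\W(x,\bF)&&\text{for all }\bR\in SO(n)\text{ and all }\bF,\tag{$\mathcal W1$}\label{W1}\\
&|\W(x,\bI+\bB)-\Q(x,\bB)|\le\omega(|\bB|)|\bB|^2&&\text{if }\det(\bI+\bB)=1,\ |\bB|\le r_0,\tag{$\mathcal W2$}\label{W2}\\
&\W(x,\bF)\ge c\,g_p(d(\bF))&&\text{for all }\bF,\tag{$\mathcal W3$}\label{W3}
\end{align}
where $g_p(t):=\min\{t^2,t^p\}$. By Taylor's formula and \eqref{detexp}, the incompressible densities of \cite{MP} satisfy these conditions. Testing with $\bF=\exp(t\bB^D)$, and using \eqref{W1}--\eqref{W2} near $SO(n)$, we find
\begin{equation}\label{cons}
\Q(x,\bB)\ge c|\bB^D|^2,\qquad \W(x,\bF)\le C\,d(\bF)^2\quad\text{if }\det\bF=1,\ d(\bF)\le r_0 .
\end{equation}

Conditions \eqref{W1}--\eqref{W3} are always in force. The next one is assumed only where stated:
\begin{equation}\tag{$\mathcal W4$}\label{W4}
\W(x,\bG\bF)\le\W(x,\bF)+\omega(|\bG-\bI|)\,(1+\W(x,\bF))
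\end{equation}
whenever $\det\bF=\det\bG=1$ and $|\bG-\bI|\le r_0$. It is an integrated version of Ball's condition $|D\W(\bF)\bF^T|\le C(1+\W(\bF))$ from \cite{B2}. The singular values of $\bG\bF$ and $\bF$ differ by factors $1+O(|\bG-\bI|)$. Hence \eqref{W4} holds for the Neo-Hookean, Mooney--Rivlin, Ogden and Yeoh energies when all their terms are nonnegative.

\subsection*{External forces and boundary data}
The load $\LL$ is any continuous linear functional on $W^{1,p}(\om,\R^n)$. We fix a sequence $h_j\to0$ in $(0,1]$ and boundary displacements $\ov_j$. Setting $\oy_j:=\bi+h_j\ov_j$, we assume
\begin{equation}\label{BC}
\ov_j\in W^{1,\infty}(\om,\R^n),\qquad \ov_j\to\ov\ \text{ in }H^1(\om,\R^n),\qquad s(\oy_j)\to0 .
\end{equation}
Any fixed Lipschitz field $\ov_j=\ov$ is admissible. We put $\delta_j:=\delta(\oy_j)$. By \eqref{detexp},
\begin{equation}\label{flux}
\delta_j/h_j\to\int_\om\dv\ov\,dx .
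\end{equation}

\subsection*{Rescaled energies and linearized functional}
Let
\[
\E_j(\bv):=\frac1{h_j^2}\int_\om\W(x,\bI+h_j\nabla\bv)\,dx,\qquad \E(\bv):=\int_\om\Q(x,\nabla\bv)\,dx,
\]
and $\A:=\{\bv\in H^1(\om,\R^n):\dv\bv=0,\ \bv=\ov\text{ on }\Gamma\}$. On $W^{1,p}(\om,\R^n)$ define
\[
\G_j(\bv):=\begin{cases}\E_j(\bv)-\LL(\bv)&\text{if }\bv=\ov_j\text{ on }\Gamma,\\+\infty&\text{otherwise},\end{cases}
\qquad
\G(\bv):=\begin{cases}\E(\bv)-\LL(\bv)&\text{if }\bv\in\A,\\+\infty&\text{otherwise}.\end{cases}
\]
If $\A\neq\emptyset$, then \eqref{cons} and Korn's inequality show that $\G$ has a unique minimizer, denoted by $\bv_*$. We call $(\bv_j)$ \emph{almost minimizing} if $\G_j(\bv_j)-\inf\G_j\to0$. $\Gamma$-convergence is meant in the sequential sense, for the weak convergence of $W^{1,p}$.

\subsection*{Statement of the main results}

\begin{theorem}\label{main1}
Assume \eqref{D} and \eqref{BC}. Suppose that $\Gamma\ne\partial\om$, or that $\delta_j=0$ for all large $j$.
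\begin{itemize}
\item[(i)] $\G_j$ $\Gamma$-converges to $\G$. Every $\bv\in\A$ has a recovery sequence of Lipschitz fields that converges in $H^1$.
\item[(ii)] We have $\A\ne\emptyset$ and $\inf\G_j\to\min\G$. Every almost minimizing sequence converges to $\bv_*$ strongly in $W^{1,p}(\om,\R^n)$.
\end{itemize}
\end{theorem}

For $\ov_j=0$ this contains \cite[Theorem 2.1]{MP}. The three hypotheses of Theorem \ref{main1} are necessary if (ii) is to hold for all densities and loads. To state this, let $\W_k(\bF):=d(\bF)^2$ if $\det\bF=1$ and $d(\bF)\le1/k$, and $\W_k(\bF):=+\infty$ otherwise. These densities satisfy \eqref{W1}--\eqref{W3} with $p=2$ and $\Q(\bB)=|\bB^D|^2$.

\begin{proposition}\label{sharp}
\textup{(a)} If \eqref{D} fails, then conclusion \textup{(ii)} fails for $\W_1$, zero data and a suitable load.

\textup{(b)} Let $\ov_j,\ov\in H^1(\om,\R^n)$ be arbitrary, and suppose that conclusion \textup{(ii)} holds for $\LL=0$ and every $\W_k$. Then, after discarding finitely many $j$, the data can be replaced by fields with the same traces on $\Gamma$ that satisfy \eqref{BC} and $\delta_j=0$.
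\end{proposition}

It remains to consider $\Gamma=\partial\om$ with $\delta_j\ne0$. For $\delta>-|\om|$ let $\lambda(\delta):=(1+\delta/|\om|)^{1/n}$, and let
\[
e(\delta):=\inf\Big\{\int_\om\W(x,\nabla\by)\,dx:\ \by\in W^{1,p}(\om,\R^n),\ \ \by=\lambda(\delta)\,\bi\text{ on }\partial\om\Big\}
\]
be the least energy under a uniform dilation of the boundary with mismatch $\delta$. For a density $\W_0$ independent of $x$, with $B_1$ the unit ball, set
\begin{equation}\label{kappa}
\begin{gathered}
\phi(\theta):=\inf\Big\{\frac1{|B_1|}\int_{B_1}\W_0(\nabla\bz)\,dx:\ \bz\in W^{1,p}(B_1,\R^n),\ \ \bz=(1+\theta)^{1/n}\,\bi\text{ on }\partial B_1\Big\},\\
\kappa_\pm:=\liminf_{\theta\to0^\pm}\frac{\phi(\theta)}{|\theta|}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main2}
Let $\Gamma=\partial\om$ and assume \eqref{BC}.
\begin{itemize}
\item[(i)] There is $c_0>0$, depending only on $\om$ and $\W$, such that
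\[
\liminf_{j\to\infty}\ \inf\G_j\ \ge\ \inf\G+c_0\liminf_{j\to\infty}|\delta_j|/h_j^2 .
\]
\item[(ii)] Assume \eqref{W4} and $\limsup_j\inf\G_j<+\infty$. Then $\A\neq\emptyset$, and every almost minimizing sequence converges to $\bv_*$ weakly in $W^{1,p}$. If $\inf\G_j\to\min\G+\ell$, then $\G_j$ $\Gamma$-converges to $\G+\ell$. If $\ell=0$, almost minimizing sequences converge strongly.
\item[(iii)] Assume \eqref{W4}, that $\partial\om$ is connected and that $h_j\|\nabla\ov_j\|_\infty\to0$. If $e(\delta_j)/h_j^2\to\ell\in[0,+\infty]$, then $\inf\G_j\to\inf\G+\ell$ and $\G_j$ $\Gamma$-converges to $\G+\ell$.
\item[(iv)] Let $\W(x,\bF)=a(x)\W_0(\bF)$, where $\W_0$ satisfies \eqref{W1}--\eqref{W3}, $a\in L^\infty(\om)$ and $a_0:=\essinf a>0$. Then
\[
\lim_{\delta\to0^\pm}e(\delta)/|\delta|=a_0\kappa_\pm\in(0,+\infty].
\]
\end{itemize}
\end{theorem}

For a fixed Lipschitz datum with $\int_\om\dv\ov\,dx=0$ we have $\delta_j/h_j^2\to m$, with $m$ as in \eqref{m}. This gives the statements of the introduction. For example, let $n=3$, $\LL=0$ and $\ov(x)=(-x_2,x_1,0)$. Then $\min\G=0$ and $m=|\om|$, so the infima stay away from $\min\G$ for every density.

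\subsection*{Data of finite energy}
By Proposition \ref{sharp}, a fixed datum whose trace is not Lipschitz can only be handled under further assumptions on $\W$. For the Neo-Hookean solid every datum of the linear theory is allowed.

\begin{corollary}\label{neo}
Let $n=3$ and $p=2$. Let $\W=a(x)\W_0(\bF)$ with $a$ as in Theorem \textup{\ref{main2}(iv)} and $\W_0(\bF)=|\bF|^2-3$ for $\det\bF=1$. Then $0<\kappa_+\le5$ and $0<\kappa_-<+\infty$. Assume \eqref{D}, and let $\ov_j=\ov\in H^1(\om,\R^3)$.
\begin{itemize}
\item[(a)] If $\Gamma\neq\partial\om$, then $\G_j$ $\Gamma$-converges to $\G$ and Theorem \textup{\ref{main1}(ii)} holds.
\item[(b)] Let $\Gamma=\partial\om$ be connected and $\int_\om\dv\ov\,dx=0$. Put $\ell:=a_0\kappa_\pm|m|$ for $\pm m\ge0$. Then $\G_j$ $\Gamma$-converges to $\G+\ell$ and $\inf\G_j\to\min\G+\ell$. Almost minimizing sequences converge to $\bv_*$ weakly in $H^1$, and strongly if and only if $m=0$.
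\end{itemize}
\end{corollary}

\begin{remark}
The shear modulus in Corollary \ref{neo} is $2a$, so $5a$ is the cavitation pressure of \cite{GL,B1}. A negative mismatch corresponds to overlap of matter, or to its escape through the clamped boundary. As in \cite{MP,JS}, the functionals do not forbid this. At the other extreme, if $\W\ge c|\bF|^n-C$ and $\Gamma=\partial\om$, then $\G_j\equiv+\infty$ whenever $\delta_j\ne0$, because the determinant is a null Lagrangian on $W^{1,n}$.
\end{remark}

\begin{remark}
For $p=2$ one may instead define the boundary condition through the closure in $H^1$ of the smooth fields vanishing near $\Gamma$, as in \cite{JS}. The proof of Theorem \ref{main1} then applies unchanged, and \eqref{D} is not needed. In Theorem \ref{main2} we do not know whether \eqref{W4}, or the connectedness of $\partial\om$ in (iii), can be removed.
\end{remark}

\section{Preliminary results on volume-preserving extensions}\label{s3}

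This section is devoted to the following result.

\begin{theorem}\label{ext}
There are $\eps_0,C>0$, depending only on $\om$, with the following property. Let $\by\in W^{1,\infty}(\om,\R^n)$ satisfy $s(\by)\le\eps_0$ and $\delta(\by)=0$. Then there is $\widetilde\by\in W^{1,\infty}(\om,\R^n)$ with $\widetilde\by=\by$ on $\partial\om$, $\det\nabla\widetilde\by=1$ in $\om$, and
\[
s(\widetilde\by)\le Cs(\by),\qquad \|\nabla\widetilde\by-\bI\|_q\le C\|\nabla\by-\bI\|_q\quad\text{for }q=2\text{ and }q=\infty .
\]
\end{theorem}

We recall Bogovski\u\i's theorem.

\begin{lemma}[{\cite[Section III.3]{G}}]\label{bog}
Let $k\ge0$ be an integer and let $f\in H^k_0(\om)$ have zero mean, where $H^0_0=L^2$. There is $\bb\in H^{k+1}_0(\om,\R^n)$ with $\dv\bb=f$ and $\|\bb\|_{H^{k+1}}\le C(k,\om)\|f\|_{H^k}$. If $f\in C^\infty_c(\om)$, then $\bb$ can be chosen in $C^\infty_c(\om,\R^n)$.
\end{lemma}

We need a pointwise version for data that are regular at the scale of $\rho(x):=\dist(x,\partial\om)$. Let $M$ be the Hardy--Littlewood maximal operator, applied to functions on $\om$ after extending them by zero.

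\begin{lemma}\label{div}
Let $f\in C^\infty(\om)$ have zero mean, and suppose that $\widehat f:=|f|+\rho|\nabla f|$ is bounded. There is $\bb\in C^\infty(\om,\R^n)$ such that
\[
\dv\bb=f,\qquad \rho^{-1}|\bb|+|\nabla\bb|\le C\,M\widehat f\quad\text{in }\om,
\]
where $C$ depends only on $\om$.
\end{lemma}

\begin{proof}
Since $\om$ is Lipschitz, there are finitely many $\chi_i\in C_c^\infty(\R^n)$ with $\sum_i\chi_i=1$ on $\overline\om$, closed balls $K_i\subset B_1$ and $c\in(0,1)$ such that
\begin{equation}\label{cone}
x+tz\in\om\quad\text{and}\quad\rho(x+tz)\ge ct\qquad\text{for }x\in\om\cap\supp\chi_i,\ z\in K_i,\ 0<t\le1 .
\end{equation}
Choose smooth functions $\eta_i$ supported in $K_i$ with integral $1$, and put $\bpsi_i(z):=z\,\eta_i(z)$. For a kernel $k$ write $k^t(z):=t^{-n}k(z/t)$. Then $\partial_t\eta_i^t=-\dv(\bpsi_i^t)$. Let $f_i:=\chi_if$, extended by zero, and
\[
\bb_i:=\int_0^1\bpsi_i^t*f_i\,dt .
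\]
This field is smooth in $\om$, where $\dv\bb_i=f_i-\eta_i*f_i$.

Fix $x\in\om$. By \eqref{cone}, the integrand and its gradient vanish at $x$ when $t>\rho(x)/c$. Since $|\bpsi_i^t*f_i|\le CMf$, we get $|\bb_i(x)|\le C\rho(x)M\widehat f(x)$. To estimate the gradient, we differentiate $f_i$ when $t\le\rho(x)/2$. In this range $|\nabla f_i|\le C\widehat f/\rho(x)$ on $B(x,t)$. For larger $t$ we differentiate the kernel. This gives
\[
|\nabla\bb_i(x)|\le C\,M\widehat f(x)\Big(\int_0^{\rho(x)/2}\frac{dt}{\rho(x)}+\int_{\rho(x)/2}^{\rho(x)/c}\frac{dt}t\Big)\le C\,M\widehat f(x).
\]

By \eqref{cone}, the remainder $f_0:=\sum_i\eta_i*f_i$ belongs to $C_c^\infty(\om)$. It has zero mean, and $\|f_0\|_{H^n}\le C\|f\|_1$. Lemma \ref{bog} and the Sobolev embedding give $\bb_0\in C_c^\infty(\om,\R^n)$ with $\dv\bb_0=f_0$ and $\rho^{-1}|\bb_0|+|\nabla\bb_0|\le C\|f\|_1$. Since $\|f\|_1\le CMf(x)$ for all $x\in\om$, the field $\bb:=\bb_0+\sum_i\bb_i$ has the required properties.
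\end{proof}

\begin{lemma}\label{reg}
Let $\by\in W^{1,\infty}(\om,\R^n)$. There is $\by^*\in C^\infty(\om,\R^n)\cap W^{1,\infty}(\om,\R^n)$ with $\by^*=\by$ on $\partial\om$ and
\[
d(\nabla\by^*)+\rho|\nabla^2\by^*|\le Cs(\by),\qquad |\nabla\by^*-\bI|+\rho|\nabla^2\by^*|\le C\,M(\nabla\by-\bI)\quad\text{in }\om .
\]
\end{lemma}

\begin{proof}
Let $r\in C^\infty(\om)$ be a regularized distance \cite[Chapter VI]{S}, with $c\rho\le r\le\rho/2$ and $|\nabla r|+\rho|\nabla^2r|\le C$. Let $\eta\in C_c^\infty(B_1)$ be even with integral $1$, and put
\[
\by^*(x):=\int\by(x-r(x)z)\,\eta(z)\,dz .
\]
Then $\by^*$ is smooth and $|\by^*-\by|\le C\rho\|\nabla\by\|_\infty$. Moreover $\nabla\by^*(x)=\int\nabla\by(\xi)\,\mathbf K(x,\xi)\,d\xi$, where
\[
\mathbf K(x,\xi):=r(x)^{-n}\,\eta\Big(\frac{x-\xi}{r(x)}\Big)\Big(\bI-\frac{x-\xi}{r(x)}\otimes\nabla r(x)\Big).
\]
We have $|\mathbf K|+\rho(x)|\nabla_x\mathbf K|\le C\rho(x)^{-n}$. Since $\eta$ is even, $\int\mathbf K(x,\xi)\,d\xi=\bI$ for every $x$. Hence, for every matrix $\bF$,
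\[
|\nabla\by^*(x)-\bF|+\rho(x)|\nabla^2\by^*(x)|\le\frac C{\rho(x)^n}\int_{B(x,\rho(x)/2)}|\nabla\by-\bF|\,d\xi .
\]
The choice $\bF=\bI$ gives the second estimate. The rigidity theorem of \cite{FJM} (Lemma \ref{rig}(a) below, with $p=2$) has the same constant on all balls. It provides $\bF\in SO(n)$ for which the right-hand side is at most $Cs(\by)$. This gives the first estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}]
Let $\by^*$ be given by Lemma \ref{reg} and set $f:=\det\nabla\by^*-1$. Then $\int_\om f\,dx=\delta(\by)=0$. For $\eps_0\le1$ we have $|\nabla\by^*|\le C$. Thus Lemma \ref{reg} and the maximal theorem give
\begin{equation}\label{fhat}
\|\widehat f\|_\infty\le Cs(\by),\qquad\|\widehat f\|_q\le C\|\nabla\by-\bI\|_q\quad(q=2,\infty).
\end{equation}
Fix $\eps_0$ so small that $\|\widehat f\|_\infty\le1/2$. With $\bb$ from Lemma \ref{div}, define
\[
\mathbf X_t:=-\frac{\bb}{1+tf},\qquad 0\le t\le1 .
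\]
Since $|\bb||\nabla f|\le\rho^{-1}|\bb|\,\widehat f$, we have $\rho^{-1}|\mathbf X_t|+|\nabla\mathbf X_t|\le CM\widehat f\le C$. Extended by zero, $\mathbf X_t$ is therefore Lipschitz on $\R^n$, uniformly in $t$. Its flow $\bphi_t$ consists of uniformly bi-Lipschitz maps that fix $\R^n\setminus\om$ and are smooth diffeomorphisms of $\om$. The identity $\partial_t(1+tf)+\dv((1+tf)\mathbf X_t)=0$ gives
\begin{equation}\label{moser}
(1+tf\circ\bphi_t)\det\nabla\bphi_t=1\quad\text{in }\om .
\end{equation}
In particular $2/3\le\det\nabla\bphi_t\le2$. From $\partial_t\nabla\bphi_t=(\nabla\mathbf X_t\circ\bphi_t)\nabla\bphi_t$ we obtain
\begin{equation}\label{flowq}
\|\nabla\bphi_1-\bI\|_q\le C\int_0^1\|(M\widehat f)\circ\bphi_t\|_q\,dt\le C\|\widehat f\|_q\quad(q=2,\infty).
\end{equation}
Set $\widetilde\by:=\by^*\circ\bphi_1$. It equals $\by$ on $\partial\om$, and $\det\nabla\widetilde\by=1$ by \eqref{moser}. Finally,
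\[
|\nabla\widetilde\by-\nabla\by^*\circ\bphi_1|\le C|\nabla\bphi_1-\bI|,
\]
so the estimates follow from Lemma \ref{reg}, \eqref{fhat} and \eqref{flowq}.
\end{proof}

\section{Approximation results}\label{s4}

We first combine Theorem \ref{ext} with the flow construction of \cite{MP,JS}. The flow need not respect any boundary condition, because the extension theorem restores it.

\begin{lemma}\label{corr}
Let $\bu_j$ be Lipschitz fields with $\bu_j\to\bv$ in $H^1(\om,\R^n)$ and $\dv\bv=0$. Suppose that $\by_j:=\bi+h_j\bu_j$ satisfies $s(\by_j)\to0$ and $\delta(\by_j)=0$. Then for large $j$ there are Lipschitz fields $\bv_j$ with $\bv_j=\bu_j$ on $\partial\om$ and
\begin{equation}\label{good}
\det(\bI+h_j\nabla\bv_j)=1,\qquad s(\bi+h_j\bv_j)\to0,\qquad\bv_j\to\bv\ \text{ in }H^1 .
\end{equation}
If $h_j\|\nabla\bu_j\|_\infty\to0$, one can also achieve $h_j\|\nabla\bv_j\|_\infty\to0$.
\end{lemma}

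\begin{proof}
Extend $\bv$ to a field in $H^1_0(B,\R^n)$, where $B\supset\overline\om$ is a ball. Each of the finitely many components $O$ of $B\setminus\overline\om$ is a Lipschitz domain. Choose $\chi\in C_c^\infty(O)$ with $\int_O\chi=\int_O\dv\bv$, and subtract from $\bv$ a solution $\bb\in H_0^1(O,\R^n)$ of $\dv\bb=\dv\bv-\chi$. The new extension is divergence-free near $\overline\om$. Given $\eps>0$, mollification yields $\bw\in C_c^\infty(\R^n,\R^n)$ with $\dv\bw=0$ near $\overline\om$ and $\|\nabla\bv-\nabla\bw\|_{L^2(\om)}\le\eps$.

Let $\Phi_t$ be the flow of $\bw$. Then $\nabla\Phi_t=\bI+t\nabla\bw+O(t^2)$ uniformly. For small $|t|$ we have $\det\nabla\Phi_t=1$ on a fixed neighborhood of $\overline\om$. The maps $\by_j$ are equi-Lipschitz and tend to $\bi$ in $L^2$, hence uniformly. Therefore $\bz_j:=\Phi_{-h_j}\circ\by_j$ satisfies $\delta(\bz_j)=0$ for large $j$, and $s(\bz_j)\to0$. Moreover
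\[
h_j^{-1}(\nabla\bz_j-\bI)=\nabla\bu_j-\big(\nabla\bw\circ\by_j+O(h_j)\big)\nabla\by_j\to\nabla\bv-\nabla\bw\quad\text{in }L^2 .
\]
Let $\widetilde\bz_j$ be obtained from $\bz_j$ by Theorem \ref{ext}. These maps also tend to $\bi$ in $H^1$ and uniformly. Define $\bv_j$ by $\bi+h_j\bv_j:=\Phi_{h_j}\circ\widetilde\bz_j$. Then $\bv_j=\bu_j$ on $\partial\om$, and the first two properties in \eqref{good} hold. In the identity
\[
\nabla\bv_j=h_j^{-1}(\nabla\widetilde\bz_j-\bI)+\big(\nabla\bw\circ\widetilde\bz_j+O(h_j)\big)\nabla\widetilde\bz_j,
\]
the last term tends to $\nabla\bw$ in $L^2$. By the $L^2$ estimate of Theorem \ref{ext}, $\limsup_j\|\nabla\bv_j-\nabla\bv\|_2\le C\eps$, with $C$ depending only on $\om$. If $h_j\|\nabla\bu_j\|_\infty\to0$, the $L^\infty$ estimate gives $h_j\|\nabla\bv_j\|_\infty\to0$. We conclude by a diagonal argument in $\eps$ and the Poincar\'e inequality for $\bv_j-\bu_j$.
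\end{proof}

When $\Gamma\ne\partial\om$, the set $\partial\om\setminus\Gamma$ is relatively open and nonempty. We can then fix
\begin{equation}\label{zeta}
\bzeta\in C_c^\infty(\R^n\setminus\Gamma,\R^n)\quad\text{with}\quad\int_\om\dv\bzeta\,dx=1 .
\end{equation}

\begin{lemma}\label{rec}
Under the hypotheses of Theorem \textup{\ref{main1}}, $\A\ne\emptyset$. For every $\bv\in\A$ and large $j$ there are Lipschitz fields $\bv_j$ with $\bv_j=\ov_j$ on $\Gamma$ that satisfy \eqref{good}. If $h_j\|\nabla\ov_j\|_\infty\to0$, one can also achieve $h_j\|\nabla\bv_j\|_\infty\to0$.
\end{lemma}

\begin{proof}
If $\Gamma=\partial\om$, then $\dv\ov$ has zero mean by \eqref{flux}. Otherwise this can be arranged by subtracting a multiple of $\bzeta$. In both cases Lemma \ref{bog} shows that $\A\neq\emptyset$.

Let $\bv\in\A$. By \eqref{D} there are Lipschitz fields $\bphi_j\in H^1_\Gamma$ converging to $\bv-\ov$ in $H^1$. Repeating terms if necessary, we may assume $h_j\|\nabla\bphi_j\|_\infty\to0$. Put $\bu_j:=\ov_j+\bphi_j$. If $\Gamma=\partial\om$, then $\delta(\bi+h_j\bu_j)=\delta_j=0$, and Lemma \ref{corr} applies. If $\Gamma\neq\partial\om$, consider the continuous functions
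\[
t\mapsto h_j^{-1}\,\delta\big(\bi+h_j(\bu_j+t\bzeta)\big).
\]
By \eqref{detexp} they converge uniformly on $[-1,1]$ to $\int_\om\dv(\bv+t\bzeta)\,dx=t$. Hence they have zeros $t_j\to0$, and Lemma \ref{corr} applies to $\bu_j+t_j\bzeta$.
\end{proof}

The last lemma of this section turns a uniform dilation of the boundary into the given datum by a volume-preserving motion of the whole space.

\begin{lemma}\label{global}
Let $\Gamma=\partial\om$ be connected. Assume \eqref{BC}, $h_j\|\nabla\ov_j\|_\infty\to0$ and $\delta_j=O(h_j^2)$, and put $\lambda_j:=\lambda(\delta_j)$. Then $\A\ne\emptyset$. For every $\bv\in\A$ and large $j$ there are bi-Lipschitz homeomorphisms $\Psi_j$ of $\R^n$ such that $\Psi_j(\lambda_jx)=\oy_j(x)$ on $\partial\om$ and
\[
\det\nabla\Psi_j=1\ \text{ a.e.},\qquad\|\nabla(\Psi_j^{\pm1})-\bI\|_\infty\to0,\qquad h_j^{-1}\big(\nabla(\Psi_j^{\pm1})-\bI\big)\to\pm\bA\ \text{ in }L^2(\R^n),
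\]
where $\bA=\nabla\bv$ in $\om$.
\end{lemma}

\begin{proof}
Define $\bu_j$ by $\bi+h_j\bu_j:=\lambda_j^{-1}\oy_j$. Then $\delta(\bi+h_j\bu_j)=0$. Since $\lambda_j=1+O(h_j^2)$, we have $\bu_j\to\ov$ in $H^1$ and $h_j\bu_j\to0$ in $W^{1,\infty}$. Extend $\bu_j$ by a linear operator that is bounded in both norms \cite[Chapter VI]{S} and whose values are supported in a ball $B\supset\overline\om$. The Lipschitz domain $O:=B\setminus\overline\om$ is connected because $\partial\om$ is. The mismatch of $\bi+h_j\bu_j$ vanishes on $B$ and on $\om$, hence on $O$.

Apply Lemma \ref{rec} with the data $\bu_j$ on $\partial\om$ and the limit $\bv$. Apply it again in $O$, with the data $\bu_j$ on $\partial O$ and any admissible limit. Glue the two sequences and extend them by zero. We obtain Lipschitz fields $\mathbf V_j$, supported in $\overline B$, such that
\[
\det(\bI+h_j\nabla\mathbf V_j)=1,\qquad h_j\|\nabla\mathbf V_j\|_\infty\to0,\qquad\mathbf V_j\to\mathbf V\ \text{ in }H^1(\R^n),
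\]
with $\mathbf V=\bv$ in $\om$. Set $\Psi_j(\xi):=\xi+\lambda_jh_j\mathbf V_j(\xi/\lambda_j)$ and $\bA:=\nabla\mathbf V$. For large $j$, $\Psi_j$ is the identity plus a contraction, so it is a bi-Lipschitz homeomorphism. The assertions on $\Psi_j$ follow. For the inverses, note that
\[
\nabla(\Psi_j^{-1})-\bI=-\big[(\nabla\Psi_j)^{-1}(\nabla\Psi_j-\bI)\big]\circ\Psi_j^{-1}.
\]
The maps $\Psi_j^{-1}$ preserve measure and tend to $\bi$ uniformly. Composition with them is therefore an isometry of $L^2(\R^n)$ that converges strongly to the identity, and the claim follows.
\end{proof}

\section{Proof of the main results}\label{s5}

We use two known tools. The first is geometric rigidity, due to Friesecke, James and M\"uller \cite{FJM}, in the forms given by \cite[Theorem 1.1 and Corollary 4.2]{CDM}; see also \cite{ADD}.

\begin{lemma}\label{rig}
\textup{(a)} For every $\by\in W^{1,p}(\om,\R^n)$ there is $\bR\in SO(n)$ such that
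\[
\int_\om g_p(|\nabla\by-\bR|)\,dx\le C(\om,p)\int_\om g_p(d(\nabla\by))\,dx .
\]
\textup{(b)} If $\by_j\in H^1(\om,\R^n)$ and $h_j^{-2}d(\nabla\by_j)^2$ is equi-integrable, there are $\bR_j\in SO(n)$ such that $h_j^{-2}|\nabla\by_j-\bR_j|^2$ is equi-integrable.
\end{lemma}

The second is Lipschitz truncation \cite[Section 6.6.3]{EG}, applied with $Z=\{M(\nabla\bu)>2\Lambda\}$.

\begin{lemma}\label{trunc}
Let $\bu\in W^{1,1}(\R^n,\R^n)$ have compact support and let $\Lambda>0$. There are a bounded set $Z$ and a $C_n\Lambda$-Lipschitz map $\widetilde\bu$ on $\R^n$ such that $\widetilde\bu=\bu$ and $\nabla\widetilde\bu=\nabla\bu$ a.e. outside $Z$, and
\[
|Z|\le\frac{C_n}\Lambda\int_{\{|\nabla\bu|>\Lambda\}}|\nabla\bu|\,dx .
\]
\end{lemma}

The next two lemmas adapt arguments of \cite{DNP,ADD} to varying data.

\begin{lemma}[Compactness]\label{comp}
Let $\bv\in W^{1,p}(\om,\R^n)$ and $\bu\in H^1(\om,\R^n)$ agree on $\Gamma$. Then
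\[
\frac1{h_j^2}\int_\om g_p(h_j|\nabla\bv|)\,dx+\|\bv\|_{W^{1,p}}^p\le C\big(1+\E_j(\bv)+\|\bu\|_{H^1}^2\big).
\]
\end{lemma}

\begin{proof}
Let $\by:=\bi+h_j\bv$ and $w:=h_j^2\E_j(\bv)$, and let $\bR$ be given by Lemma \ref{rig}(a). We claim that
\begin{equation}\label{RI}
|\bR-\bI|^2\le C\big(w+h_j^2\|\bu\|_{H^1}^2\big).
\end{equation}
We may assume $w\le1$, and then $\|\nabla\by-\bR\|_1\le C\sqrt w$. Consider the seminorm
\[
N(\bB):=\min_{\xi\in\R^n}\int_\Gamma|\bB x-\xi|\,d\mathcal H^{n-1}.
\]
The Poincar\'e and trace inequalities give $N(\bI-\bR)\le C(\sqrt w+h_j\|\bu\|_{H^1})$. Since $\mathcal H^{n-1}(\Gamma)>0$, the equality $N(\bB)=0$ forces $\operatorname{rank}\bB\le1$. The matrices whose two largest singular values coincide form a closed cone. It contains $\bI-SO(n)$ and no matrix of rank one. By compactness $N(\bB)\ge c|\bB|$ on this cone, which proves \eqref{RI}.

Now $g_p(h_j|\nabla\bv|)\le4g_p(|\nabla\by-\bR|)+4|\bR-\bI|^2$, and this bounds the first term. For the second, use $t^p\le1+h_j^{-2}g_p(h_jt)$ and the Poincar\'e inequality for $\bv-\bu$.
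\end{proof}

Since $p>1$, the functionals $\G_j$ are thus \emph{equi-coercive} whenever the data are bounded in $H^1$. That is, they are uniformly bounded below, and an upper bound on $\G_j(\bv_j)$ gives bounds on $\E_j(\bv_j)$ and $\|\bv_j\|_{W^{1,p}}$.

\begin{lemma}[Lower bound and strong convergence]\label{low}
Let $\bv_j\wconv\bv$ in $W^{1,p}$ with $\sup_j\E_j(\bv_j)<\infty$. Suppose that $\bv_j$ agrees on $\Gamma$ with a sequence bounded in $H^1$. Put $D_j:=\{|\nabla\bv_j|\le h_j^{-1/2}\}$ and $\bH_j:=1_{D_j}\nabla\bv_j$. Then $\bv\in H^1$, $\dv\bv=0$, and
\begin{equation}\label{split}
\E_j(\bv_j)=\E(\bv)+\int_\om\Q(x,\bH_j-\nabla\bv)\,dx+\frac1{h_j^2}\int_{\om\setminus D_j}\W(x,\bI+h_j\nabla\bv_j)\,dx+o(1).
\end{equation}
If $\E_j(\bv_j)\to\E(\bv)$, then $\bv_j\to\bv$ strongly in $W^{1,p}$.
\end{lemma}

\begin{proof}
By Lemma \ref{comp},
\begin{equation}\label{gp}
\int_\om g_p(h_j|\nabla\bv_j|)\,dx\le Ch_j^2 .
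\end{equation}
Hence $\bH_j$ is bounded in $L^2$ and $|\om\setminus D_j|\le Ch_j$. Since $t\le h_j^{-1/2}g_p(t)$ for $t\ge h_j^{1/2}$, we also get $\|\nabla\bv_j-\bH_j\|_1\le Ch_j^{1/2}$. Thus $\bH_j\wconv\nabla\bv$ in $L^2$, and $\bv\in H^1$. The constraint and \eqref{detexp} give $|\Tr\bH_j|\le Ch_j^{1/2}|\bH_j|$. So $\Tr\bH_j\to0$ in $L^2$ and $\dv\bv=0$. By \eqref{W2}, the contribution of $D_j$ to $\E_j(\bv_j)$ is $\int_\om\Q(x,\bH_j)\,dx+o(1)$. Expanding the quadratic form around $\nabla\bv$ gives \eqref{split}.

Suppose that $\E_j(\bv_j)\to\E(\bv)$. Both integrals in \eqref{split} are nonnegative, so they tend to zero. By \eqref{cons}, $\sym\bH_j\to\sym\nabla\bv$ in $L^2$.

We claim that $|\nabla\bv_j|^p$ is equi-integrable. Let first $p<2$. By \eqref{gp}, $\nabla\bv_j$ is bounded in $L^2$ on $\{h_j|\nabla\bv_j|\le1\}$, and the integral of $|\nabla\bv_j|^p$ over the complement is at most $Ch_j^{2-p}$. This proves the claim. Let now $p=2$. On $D_j$ we have
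\[
h_j^{-1}d(\bI+h_j\nabla\bv_j)\le|\sym\bH_j|+Ch_j^{1/2}|\bH_j| .
\]
On $\om\setminus D_j$ the left-hand side has vanishing $L^2$ norm, by \eqref{W3}. So Lemma \ref{rig}(b) applies to $\bi+h_j\bv_j$. Since $\nabla\bv_j$ is bounded in $L^2$, the matrices $(\bR_j-\bI)/h_j$ are bounded, and the claim follows again.

Consequently $\nabla\bv_j-\bH_j\to0$ in $L^p$, and $\sym\nabla\bv_j\to\sym\nabla\bv$ in $L^p$. Since $\bv_j\to\bv$ in $L^p$, Korn's inequality gives strong convergence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
The liminf inequality follows from \eqref{split} and the weak continuity of $\LL$ and of the trace. Given $\bv\in\A$, take $\bv_j$ from Lemma \ref{rec}. By \eqref{cons}, for large $j$,
\[
h_j^{-2}\W(x,\bI+h_j\nabla\bv_j)\le C|\nabla\bv_j|^2 .
\]
The right-hand side converges in $L^1$. By \eqref{W2}, the left-hand side converges in measure to $\Q(x,\nabla\bv)$. Hence $\E_j(\bv_j)\to\E(\bv)$, and (i) is proved.

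By (i), equi-coercivity and uniqueness of $\bv_*$, we have $\inf\G_j\to\min\G$, and every almost minimizing sequence $(\bv_j)$ converges weakly to $\bv_*$. It follows that $\E_j(\bv_j)\to\E(\bv_*)$. By Lemma \ref{low} the convergence is strong.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{sharp}}]
(a) Let $X$ be the closure of the Lipschitz elements of $H^1_\Gamma$, and let $\bu\in H^1_\Gamma\setminus X$. Then $\Gamma\ne\partial\om$, and $X$ contains both $H^1_0$ and the field $\bzeta$ of \eqref{zeta}. Subtract from $\bu$ a multiple of $\bzeta$ and a field given by Lemma \ref{bog}. This produces a divergence-free $\bv\in H^1_\Gamma\setminus X$. It minimizes $\G$ for the load $\LL(\bw):=2\int_\om(\nabla\bv)^D:\nabla\bw\,dx$. For the density $\W_1$, every field with $\G_j<+\infty$ is Lipschitz and so lies in $X$. No sequence of such fields converges to $\bv$, even weakly.

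(b) The minimizer $\bv_*$ does not depend on $k$. For each $k$ there are almost minimizers $\bv_j^k\to\bv_*$ in $H^1$. For large $j$ they equal $\ov_j$ on $\Gamma$ and satisfy $\det(\bI+h_j\nabla\bv_j^k)=1$ and $s(\bi+h_j\bv^k_j)\le1/k$. Replace $\ov$ by $\bv_*$ and $\ov_j$ by $\bv_j^{k(j)}$, where $k(j)\to\infty$ slowly enough.
\end{proof}

We turn to the fully clamped body. The first observation is that a volume mismatch can only be absorbed by large strains.

\begin{lemma}\label{defect}
Let $\oy$ be Lipschitz with $s(\oy)\le1$, and let $\by\in\oy+W_0^{1,1}(\om,\R^n)$. Then
\[
\int_{\{d(\nabla\by)>1\}}\W(x,\nabla\by)\,dx\ge c_0|\delta(\oy)|\qquad\text{if }\det\nabla\by=1\text{ a.e.},
\]
where $c_0>0$ depends only on $\om$ and $\W$. In particular $e(\delta)\ge c_0|\delta|$ for small $|\delta|$.
\end{lemma}

\begin{proof}
Extend $\oy$ to $\R^n$ with Lipschitz constant at most $C(\om)$, and extend $\bu:=\by-\oy$ by zero. Apply Lemma \ref{trunc} with $\Lambda:=4\sqrt n+2$. The truncation $\widetilde\bu$ has compact support, so
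\[
\int_{\R^n}\big(\det(\nabla\oy+\nabla\widetilde\bu)-\det\nabla\oy\big)\,dx=0 .
\]
Outside $Z$ the integrand equals $1_\om(1-\det\nabla\oy)$, and both functions are bounded by $C(\om)$. Hence $|\delta(\oy)|\le C|Z|$. In $\om$ we have $|\nabla\bu|\le d(\nabla\by)+\Lambda/2$. Thus $|\nabla\bu|>\Lambda$ implies $d(\nabla\by)\ge|\nabla\bu|/2>1$. The bound on $|Z|$ and \eqref{W3} conclude the proof.
\end{proof}

The next lemma shows that a superposed small motion changes the energy as in the linear theory, however much energy is concentrated on small sets.

\begin{lemma}[Superposition]\label{sup}
Assume \eqref{W4} and $\Gamma=\partial\om$. Let $\bw_j\wconv\bw$ satisfy the hypotheses of Lemma \textup{\ref{low}}. Let $\Psi_j:\R^n\to\R^n$ be Lipschitz with $\det\nabla\Psi_j=1$ a.e. and $\|\nabla\Psi_j-\bI\|_\infty\to0$. Put $\bA_j:=(\nabla\Psi_j-\bI)/h_j$, and assume one of the following:
\begin{itemize}
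\item[(a)] $\bA_j\to\bA$ uniformly, where $\bA$ is continuous with compact support;
\item[(b)] $\bA_j\to\bA$ in $L^2(\R^n)$, and $\bw_j=\bu_j$ on $\partial\om$ for Lipschitz fields with $h_j\|\nabla\bu_j\|_\infty\to0$.
\end{itemize}
Define $\bw_j'$ by $\bi+h_j\bw_j':=\Psi_j\circ(\bi+h_j\bw_j)$. Then $\nabla\bw_j'\wconv\nabla\bw+\bA$ in $L^p(\om)$, and
\[
\limsup_{j\to\infty}\big(\E_j(\bw_j')-\E_j(\bw_j)\big)\le\int_\om\big(\Q(x,\nabla\bw+\bA)-\Q(x,\nabla\bw)\big)\,dx .
\]
\end{lemma}

\begin{proof}
Let $\bz_j:=\bi+h_j\bw_j$. Since $\det\nabla\bz_j=1$ a.e., the area formula shows that preimages of null sets under $\bz_j$ are null. So $\bB_j:=\bA_j\circ\bz_j$ is defined a.e., and the chain rule gives
\begin{equation}\label{chain}
\bI+h_j\nabla\bw_j'=(\bI+h_j\bB_j)\nabla\bz_j,\qquad\nabla\bw_j'=\nabla\bw_j+\bB_j+h_j\bB_j\nabla\bw_j .
\end{equation}
Here $h_j\|\bB_j\|_\infty\to0$. Note also that $\bz_j\to\bi$ in measure and that $\bw_j$ satisfies \eqref{gp}.

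\smallskip
\textbf{Step 1.} We prove that $\bB_j\to\bA$ in $L^2(\om)$. In case (a) this follows by dominated convergence. In case (b), extend $h_j(\bw_j-\bu_j)$ by zero and apply Lemma \ref{trunc} with $C_n\Lambda=1/2$. By \eqref{gp} the exceptional set satisfies $|Z_j|\le Ch_j^2$ for large $j$. Therefore
\[
\int_{\om\cap Z_j}|\bB_j-\bA|^2\,dx\le Ch_j^2\|\bB_j\|_\infty^2+2\int_{Z_j}|\bA|^2\,dx\to0 .
\]
On $\om\setminus Z_j$ the map $\bz_j$ agrees a.e. with the identity plus a contraction, and it has Jacobian $1$. Hence $\|f\circ\bz_j\|_{L^2(\om\setminus Z_j)}\le\|f\|_{L^2(\R^n)}$ for all $f$. For any continuous $\bA'$ with compact support we obtain
\[
\|\bB_j-\bA\|_{L^2(\om\setminus Z_j)}\le\|\bA_j-\bA'\|_{L^2(\R^n)}+\|\bA'\circ\bz_j-\bA'\|_{L^2(\om)}+\|\bA'-\bA\|_{L^2(\om)} .
\]
Letting $j\to\infty$ and then $\bA'\to\bA$ proves the claim. The weak convergence of $\nabla\bw_j'$ now follows from \eqref{chain}.

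\smallskip
\textbf{Step 2.} Fix $\eta\in(0,r_0/2)$ and let $T_j:=\{h_j|\nabla\bw_j|\le\eta\}$. By \eqref{gp}, $|\om\setminus T_j|\le Ch_j^2/\eta^2$. By \eqref{W4}, the contribution of $\om\setminus T_j$ to $\E_j(\bw_j')-\E_j(\bw_j)$ is at most
\[
\omega(h_j\|\bB_j\|_\infty)\big(C\eta^{-2}+\E_j(\bw_j)\big)\to0 .
\]
Again by \eqref{gp}, the fields $1_{T_j}\nabla\bw_j$ are bounded in $L^2$, uniformly in $\eta$. They converge weakly to $\nabla\bw$, since $|\om\setminus T_j|\to0$. By \eqref{chain} and Step 1, $1_{T_j}(\nabla\bw_j'-\nabla\bw_j)\to\bA$ strongly in $L^2(\om)$. Also $h_j|\nabla\bw_j'|\le2\eta$ on $T_j$ for large $j$. By \eqref{W2}, the contribution of $T_j$ is therefore at most
\[
\int_{T_j}\big(\Q(x,\nabla\bw_j')-\Q(x,\nabla\bw_j)\big)\,dx+C\omega(2\eta).
\]
The integrand is bilinear in $\nabla\bw_j'-\nabla\bw_j$ and $\nabla\bw_j'+\nabla\bw_j$. By the strong and weak convergences just noted, the integral tends to $\int_\om(\Q(x,\nabla\bw+\bA)-\Q(x,\nabla\bw))\,dx$. Letting $\eta\to0$ completes the proof.
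\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
(i) We may assume that the left-hand side is finite, and pass to a subsequence along which it is a limit. By equi-coercivity, almost minimizers $\bv_j$ converge weakly along a further subsequence. By Lemma \ref{low} the limit lies in $\A$. The set $\{d(\bI+h_j\nabla\bv_j)>1\}$ is contained in $\om\setminus D_j$. So the claim follows from \eqref{split} and Lemma \ref{defect}.

\smallskip
(ii) Let $\bphi\in C_c^\infty(\om,\R^n)$ be divergence-free, and let $\Psi_j$ be its flow at time $h_j$. Since $\oy_j\to\bi$ uniformly, $\Psi_j$ fixes $\oy_j(\partial\om)$ pointwise for large $j$. Lemma \ref{sup}(a) applies with $\bA=\nabla\bphi$. Thus, whenever $\bw_j\wconv\bw$ with $\G_j(\bw_j)$ bounded, we have $\bw\in\A$, and there are $\bw_j'\wconv\bw+\bphi$ with
\begin{equation}\label{shift}
\G_j(\bw_j')\le\G_j(\bw_j)+\G(\bw+\bphi)-\G(\bw)+o(1).
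\end{equation}
The same holds along subsequences. Recall that such fields $\bphi$ are dense among the divergence-free fields of $H^1_0(\om,\R^n)$, see \cite[Section III.4]{G}.

Let $\bw$ be a weak cluster point of an almost minimizing sequence. By \eqref{shift}, $\G(\bw+\bphi)\ge\G(\bw)$ for all $\bphi$, so $\bw=\bv_*$. By equi-coercivity the whole sequence converges weakly to $\bv_*$.

Suppose now that $\inf\G_j\to\min\G+\ell$. For any sequence as in \eqref{shift} we get
\[
\min\G+\ell\le\liminf_j\G_j(\bw_j)+\G(\bw+\bphi)-\G(\bw).
\]
Letting $\bw+\bphi\to\bv_*$ in $H^1$ gives the liminf inequality for $\G+\ell$. Applying \eqref{shift} to an almost minimizing sequence gives a recovery sequence for each $\bv_*+\bphi$. By density, equi-coercivity and a diagonal argument, every element of $\A$ has one. If $\ell=0$, strong convergence of almost minimizers follows from Lemma \ref{low}.

\smallskip
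(iii) Suppose that $\inf\G_j$ is bounded along a subsequence, and take almost minimizers $\bv_j$ along it. By (ii), $\bv_j\wconv\bv_*$, and Lemma \ref{defect} gives $\delta_j=O(h_j^2)$. Let $\Psi_j$ be given by Lemma \ref{global} for $\bv_*$. The map $\Psi_j^{-1}\circ(\bi+h_j\bv_j)$ equals $\lambda_j\bi$ on $\partial\om$, so it competes in the definition of $e(\delta_j)$. Lemma \ref{sup}(b), applied to $\Psi_j^{-1}$, gives
\[
e(\delta_j)/h_j^2\le\E_j(\bv_j)-\E(\bv_*)+o(1)=\inf\G_j-\min\G+o(1).
\]
Hence $\liminf_j\inf\G_j\ge\inf\G+\ell$. This settles the case $\ell=+\infty$.

Let $\ell<+\infty$. By Lemma \ref{defect}, $\delta_j=O(h_j^2)$, so Lemma \ref{global} applies to the whole sequence. The fields $\bu_j:=h_j^{-1}(\lambda_j-1)\,\bi$ tend to zero in $W^{1,\infty}$. Choose $\bw_j$ with $\bw_j=\bu_j$ on $\partial\om$ and $\E_j(\bw_j)-e(\delta_j)/h_j^2\to0$. By (ii), applied to the data $\bu_j$ with zero load, $\bw_j\wconv0$. Apply Lemma \ref{sup}(b) to $\bw_j$ and $\Psi_j$. The resulting fields satisfy
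\[
\bw_j'=\ov_j\ \text{ on }\partial\om,\qquad\bw_j'\wconv\bv_*,\qquad\limsup_j\E_j(\bw_j')\le\ell+\E(\bv_*).
\]
Thus $\inf\G_j\to\min\G+\ell$, and $\Gamma$-convergence follows from (ii).

\smallskip
(iv) Lemma \ref{defect} on $B_1$ gives $\kappa_\pm>0$. Let $\by$ compete for $e(\delta)$. By Vitali's theorem, $B_1$ is, up to a null set, a disjoint union of sets $x_k+r_k\om$. On each of them put $\bz(x):=\lambda(\delta)x_k+r_k\by((x-x_k)/r_k)$. Then $\bz$ competes for $\phi(\delta/|\om|)$, and $\W_0(\nabla\bz)$ and $\W_0(\nabla\by)$ have the same mean. Hence $e(\delta)\ge a_0|\om|\,\phi(\delta/|\om|)$, and
\begin{equation}\label{elow}
\liminf_{\delta\to0^\pm}e(\delta)/|\delta|\ge a_0\kappa_\pm .
\end{equation}

For the converse, fix a small $\theta\ne0$ and a competitor $\bz$ for $\phi(\theta)$ of finite energy. Extend it by $\bz(x):=(1+\theta|x|^{-n})^{1/n}x$ for $|x|>1$. There $\det\nabla\bz=1$ and $|\nabla\bz-\bI|\le C|\theta||x|^{-n}$. By \eqref{cons},
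\[
J:=\int_{\R^n}\W_0(\nabla\bz)\,dx\le\int_{B_1}\W_0(\nabla\bz)\,dx+C\theta^2 .
\]
Fix a Lebesgue point $x_0$ of $a$ and a ball $B'=B(x_0,r)\Subset\om$. For small $\delta$ of the same sign as $\theta$, define $t\in(0,r)$ by $t^n\theta|B_1|=\delta$. On $B'$ put $\by(x):=x_0+t\bz((x-x_0)/t)$. As $\delta\to0$, the bounded functions $\xi\mapsto a(x_0+t\xi)$ tend to $a(x_0)$ locally in measure. Therefore
\[
\int_{B'}a\,\W_0(\nabla\by)\,dx=t^n\big(a(x_0)J+o(1)\big).
\]
On $\partial B'$ the map $\by$ agrees with the affine map $x_0+(1+\delta/|B'|)^{1/n}(x-x_0)$. Using a fixed cutoff function, we find a smooth $\by^0$ that equals this affine map on $B'$, equals $\lambda(\delta)\bi$ near $\partial\om$, and satisfies $\|\nabla\by^0-\bI\|_\infty=O(|\delta|)$. Its mismatch is $\delta$ both on $\om$ and on $B'$. So its mismatch vanishes on the connected Lipschitz domain $\om\setminus\overline{B'}$. On this domain, Theorem \ref{ext} and \eqref{cons} give an incompressible map with the same trace and with energy $O(\delta^2)$. Gluing it to $\by$ produces a competitor for $e(\delta)$. Optimizing in $\bz$ and $x_0$, we get
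\begin{equation}\label{eup}
\limsup_{\delta\to0^\pm}\frac{e(\delta)}{|\delta|}\le a_0\Big(\frac{\phi(\theta)}{|\theta|}+C|\theta|\Big)\qquad\text{for all small }\pm\theta>0 .
\end{equation}
This is trivially true also when $\phi(\theta)=+\infty$. Taking the lower limit as $\theta\to0^\pm$ and using \eqref{elow} proves (iv).
\end{proof}

For the corollary we use a result of Koumatos, Rindler and Wiedemann, in the case of exponent $2$ and dimension $3$.

\begin{lemma}[{\cite[Sections 4 and 5]{KRW}}]\label{krw}
Let $n=3$. For every $\by\in H^1(\om,\R^3)$ there is $\by'\in\by+H_0^1(\om,\R^3)$ with $\det\nabla\by'=1$ a.e. and
\[
\|\nabla\by'-\nabla\by\|_2^2\le C\int_\om|\det\nabla\by-1|^{2/3}\,dx,
\]
where $C$ does not depend on $\by$.
\end{lemma}

\begin{proof}[\textbf{Proof of Corollary \ref{neo}}]
\textbf{Step 1 (the density).} If $\det(\bI+\bB)=1$, then
\[
\W_0(\bI+\bB)=|\bB|^2+2\Tr\bB=2|\sym\bB|^2-(\Tr\bB)^2-2\det\bB .
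\]
This gives \eqref{W2}. The singular values of $\bF$ have sum at least $3$ when $\det\bF=1$, so $\W_0\ge d^2$. Conditions \eqref{W1} and \eqref{W4} are clear. Use the second expression above when $|\bB|+|\bB'|\le1$, and the first one otherwise. We find
\begin{equation}\label{lip}
|\W_0(\bI+\bB)-\W_0(\bI+\bB')|\le C(|\bB|+|\bB'|)\,|\bB-\bB'|
\end{equation}
whenever both determinants equal $1$.

By Lemma \ref{krw}, $\phi$ is finite. Hence $\kappa_\pm<+\infty$ by \eqref{elow} and \eqref{eup}. For $\theta=\lambda^3-1>0$, the radial cavitating map $\bz(x)=(1+\theta|x|^{-3})^{1/3}x$ of \cite{B1} belongs to $H^1(B_1,\R^3)$. The mean of $|\nabla\bz|^2$ is $6\lambda^2-3/\lambda$. Thus
\[
\kappa_+\le\lim_{\lambda\to1^+}\frac{6\lambda^2-3/\lambda-3}{\lambda^3-1}=5 .
\]

\textbf{Step 2 (truncation of the datum).} Extend $\ov$ to a compactly supported field in $H^1(\R^3,\R^3)$. Put
\[
\tau_j:=\int_{\{|\nabla\ov|>h_j^{-1/2}\}}|\nabla\ov|^2\,dx\to0,\qquad\Lambda_j:=h_j^{-1}\max\{h_j^{1/2},\tau_j^{1/4}\}.
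\]
Let $\bu_j$ and $Z_j$ be given by Lemma \ref{trunc} at the level $\Lambda_j$, and let $\bphi_j:=\ov-\bu_j$. Then
\[
h_j\|\nabla\bu_j\|_\infty\to0,\qquad|Z_j|\le C\tau_j\Lambda_j^{-2}=o(h_j^2),\qquad\int_{Z_j}|\nabla\bu_j|^2\,dx\le C\tau_j .
\]
It follows that $\bphi_j\to0$ in $H^1(\om)$ and $\|\nabla\bphi_j\|_1=o(h_j)$. In particular the data $\bu_j$ satisfy \eqref{BC} with limit $\ov$. Denote the corresponding functionals by $\G_j'$. In case (a), Theorem \ref{main1} applies to them. In case (b),
\[
\frac{\delta(\bi+h_j\bu_j)}{h_j^2}=\int_\om\Big(-\frac{\dv\bphi_j}{h_j}+\frac12\big((\dv\bu_j)^2-\Tr((\nabla\bu_j)^2)\big)+h_j\det\nabla\bu_j\Big)dx\to m .
\]
Since $\kappa_\pm$ are finite and $e(0)=0$, Theorem \ref{main2}(ii)--(iv) applies to $\G_j'$ with the stated value of $\ell$.

\smallskip
\textbf{Step 3 (comparison).} Let $\bv_j$ be bounded in $H^1$, with $\bF_j:=\bI+h_j\nabla\bv_j$ of determinant $1$. Put $\bH_j:=\pm h_j\nabla\bphi_j$, which vanishes a.e. outside $Z_j$. By H\"older's inequality,
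\[
\int_\om|\det(\bF_j+\bH_j)-1|^{2/3}dx\le C\Big(\int_{\om\cap Z_j}(|\bF_j|+|\bH_j|)^2dx\Big)^{2/3}\Big(\int_\om|\bH_j|^2dx\Big)^{1/3}=o(h_j^2).
\]
Lemma \ref{krw} gives $\bv_j'\in\bv_j\pm\bphi_j+H^1_0$ with $\det(\bI+h_j\nabla\bv_j')=1$ and $\bv_j'-\bv_j\to0$ in $H^1$. By \eqref{lip}, $\E_j(\bv_j')-\E_j(\bv_j)\to0$. We can thus pass from either boundary condition to the other, with errors that vanish in $H^1$ and in energy.

Both families $\G_j$ and $\G_j'$ are equi-coercive. Hence they have the same $\Gamma$-limit, the same limit of infima, and the same almost minimizing sequences up to $o(1)$ in $H^1$. This proves all assertions except the failure of strong convergence for $m\neq0$.

Finally, suppose that an almost minimizing sequence $\bv_j$ converges strongly in $H^1$. By \eqref{lip} with $\bB'=0$, \eqref{W2} and dominated convergence, $\E_j(\bv_j)\to\E(\bv_*)$. So $\ell=0$, that is, $m=0$.
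\end{proof}

\end{document}
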